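# Lower-modular elements in the lattices of generalized varieties and pseudovarieties of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaprynskiĭ and Vernikov classified the lower-modular elements of the lattice of semigroup varieties. We classify them in the larger lattice of generalized varieties, which gives their theorem as a special case, and in the lattice of pseudovarieties of finite semigroups. We also determine the distributive, standard and neutral elements of both lattices. The main tool is a construction that applies to classes satisfying no nontrivial identity. It also gives a strong necessary condition for modularity. Finally, we show that the Ježek–McKenzie reduction of modular elements to the nil case fails for pseudovarieties.

## 1. Introduction

An element $x$ of a lattice is called

- *lower-modular* if $x\le y$ implies $x\vee(y\wedge z)=y\wedge(x\vee z)$;
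- *modular* if $y\le z$ implies $(x\vee y)\wedge z=(x\wedge z)\vee y$;
- *distributive* if $x\vee(y\wedge z)=(x\vee y)\wedge(x\vee z)$;
- *standard* if $(x\vee y)\wedge z=(x\wedge z)\vee(y\wedge z)$;
- *neutral* if $x,y,z$ generate a distributive sublattice.

Each condition is required for all $y,z$, and each can be written as a lattice identity in $x,y,z$. Neutral elements are standard, standard elements are distributive and modular, and distributive elements are lower-modular [6].

Let $\mathbb{SEM}$ be the lattice of semigroup varieties, $\mathbf T$ the trivial variety and $\mathbf{SL}$ the variety of semilattices. We write $w\approx0$ for $wz\approx zw\approx w$, where $z$ is a letter not occurring in $w$. A variety is *0-reduced* if it is defined by a nonempty set of such identities.

### Previous results

**Theorem (Shaprynskiĭ–Vernikov [12]).** *A variety is lower-modular in $\mathbb{SEM}$ if and only if it is the variety of all semigroups or equals $\mathbf M\vee\mathbf N$, where $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$ and $\mathbf N$ is 0-reduced.*

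Shaprynskiĭ [9] gave a shorter proof and obtained the analogue for commutative varieties. He also found a necessary condition for a periodic variety to be lower-modular in the subvariety lattice of an overcommutative variety. Lower-modular varieties of epigroups and of monoids were classified in [11] and [7].

The distributive and the neutral elements of $\mathbb{SEM}$ were determined in [14] and [16]. Ježek and McKenzie [8] showed, in different terms, that a proper modular variety is the join of $\mathbf T$ or $\mathbf{SL}$ with a nil-variety. See [10] for recent progress on modular varieties and [13] for a survey.

All these results concern varieties. The proofs in [9, 12] start from a nontrivial identity of the given variety. They therefore do not apply to a class containing all finite nilpotent semigroups, such as the class of finite aperiodic semigroups. To my knowledge, the corresponding classifications for the two lattices below were not known.

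### New results

A *generalized variety* (Ash [3]) is the union of a directed family of varieties. Generalized varieties of semigroups form a lattice $\mathbb{GEN}$. It is isomorphic to the ideal lattice of $\mathbb{SEM}$ and contains $\mathbb{SEM}$ as a sublattice. The join of two proper varieties is proper [5], so the class $\mathbf{Id}$ of all semigroups that satisfy some nontrivial identity belongs to $\mathbb{GEN}$.

A *pseudovariety* is a nonempty class of finite semigroups closed under subsemigroups, homomorphic images and finite direct products. Pseudovarieties form a lattice $\mathbb{PSV}$. In this lattice, $\mathbf{SL}$ denotes the class of finite semilattices. In either lattice, $\mathbf{All}$ denotes the greatest element.

Call a generalized variety *0-reduced* if it is a directed union of 0-reduced varieties. Call a pseudovariety *0-reduced* if, for some possibly empty set $J$ of words, it consists of all finite nilpotent semigroups satisfying $w\approx0$ for all $w\in J$.

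**Theorem A.** *The lower-modular elements of $\mathbb{GEN}$, and those of $\mathbb{PSV}$, are exactly the following:*

1. *$\mathbf{All}$;*
2. *$\mathbf{Id}$, in the case of $\mathbb{GEN}$;*
3. *the joins $\mathbf M\vee\mathbf N$, where $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$ and $\mathbf N$ is 0-reduced.*

*In both lattices, every lower-modular element is modular.*

The theorem of [12] is the special case of principal ideals of $\mathbb{SEM}$; see the end of Section 6.

**Theorem B.** *In each of $\mathbb{GEN}$ and $\mathbb{PSV}$:*

*(a) The distributive elements coincide with the standard elements. They are the elements in 1 and 2, and those in 3 for which $\mathbf N$ satisfies $x^2y\approx xyx\approx xy^2\approx0$.*

*(b) The neutral elements are the elements in 1 and 2, and those in 3 for which $\mathbf N$ satisfies $xy\approx0$. Thus $\mathbb{PSV}$ has exactly five neutral elements and $\mathbb{GEN}$ has exactly six.*

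Let $\mathbf{Nil}$ be the pseudovariety of all finite nilpotent semigroups. Let $P=\{e,b,0\}$ be the semigroup with $e^2=e$, $eb=b$ and all other products zero, and let $\langle P\rangle$ be the pseudovariety it generates.

**Theorem C.** *(a) Let $\mathbf V$ be a modular element of $\mathbb{GEN}$ or $\mathbb{PSV}$ other than $\mathbf{All}$ and $\mathbf{Id}$. In every member of $\mathbf V$,*
$$(eae)^2=eae,\qquad (ef)^2=efe=(fe)^2\tag{1}$$
*for all elements $a$ and all idempotents $e,f$.*

*(b) The proper pseudovariety $\mathbf{Nil}\vee\langle P\rangle$ is modular in $\mathbb{PSV}$ and is not contained in $\mathbf{SL}\vee\mathbf{Nil}$.*

For example, $\mathbf{Nil}$ is lower-modular but not distributive. The pseudovarieties of groups, of aperiodic semigroups and of $\mathcal J$-trivial semigroups are neither modular nor lower-modular. The same holds in $\mathbb{GEN}$ for the union of all periodic varieties and the union of all locally finite varieties.

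### Quoted results

Besides [5] and textbook facts, we use the following two results. We do not use the necessity part of the theorem of [12].

**(Q1)** Let $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$ and let $\mathbf N$ be a 0-reduced variety. Then $\mathbf M\vee\mathbf N$ is modular and lower-modular in $\mathbb{SEM}$ (see [15] and [12, Lemmas 2.4 and 2.5]). It is distributive if $\mathbf N$ satisfies $x^2y\approx xyx\approx xy^2\approx0$ [14], and neutral if $\mathbf N$ satisfies $xy\approx0$ [16].

**(Q2)** (Novikov–Adian.) For every $r\ge2$ there is $n$ such that, in any rank, a nonempty reduced group word with no nonempty factor of the form $w^r$ is nontrivial in the free Burnside group of exponent $n$. See [1, Statement 1], as quoted in the introduction of [4]. This is needed only for $\mathbb{GEN}$.

## 2. Preliminaries and sufficiency

Throughout, $\mathbb L$ is $\mathbb{GEN}$ or $\mathbb{PSV}$. An *admissible* semigroup is an arbitrary semigroup in the first case and a finite semigroup in the second.

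For a variety $\mathbf W$, let $\mathbf W^\flat$ be the class of its admissible members. For admissible $S$, the class $\langle S\rangle=(\operatorname{var}S)^\flat$ is the least element of $\mathbb L$ containing $S$. Meets in $\mathbb L$ are intersections, and
$$\mathbf V\vee\mathbf W=\bigcup\{\langle R\times R'\rangle : R\in\mathbf V,\ R'\in\mathbf W\}.$$
See [2] for these facts and for syntactic semigroups.

Call $\mathbf V\in\mathbb L$ *ordinary* if it is neither $\mathbf{All}$ nor $\mathbf{Id}$. Every generalized variety other than $\mathbf{All}$ is contained in $\mathbf{Id}$, and every finite semigroup satisfies a nontrivial identity. So an ordinary element omits some admissible semigroup that satisfies a nontrivial identity.

Reversing the multiplication induces an automorphism of $\mathbb L$ that preserves ordinariness. Arguments "by duality" refer to this automorphism.

**Lemma 1.** *Consider a property of an element $x$ of the form "$f(x,y,z)=g(x,y,z)$ for all $y,z$", where $f,g$ are lattice terms. Let $(\mathbf V_i)$ be a directed family of varieties having this property in $\mathbb{SEM}$. If $\mathbb L=\mathbb{PSV}$, assume that they are locally finite. Then $\mathbf V=\bigcup_i\mathbf V_i^\flat$ has the property in $\mathbb L$.*

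*Proof.* The map $\mathbf W\mapsto\mathbf W^\flat$ is a lattice homomorphism from $\mathbb{SEM}$ to $\mathbb{GEN}$, and from the lattice of locally finite varieties to $\mathbb{PSV}$. Only joins in the second case need comment. A finite member of $\mathbf W\vee\mathbf W'$ is a quotient of a finitely generated free object of that variety, and this object embeds in the product of the corresponding finite free objects of $\mathbf W$ and $\mathbf W'$.

Each $\mathbf Y\in\mathbb L$ is the directed union of the classes $\langle S\rangle$ with $S\in\mathbf Y$. Both lattice operations commute with directed unions. Hence
$$f(\mathbf V,\mathbf Y,\mathbf Z)=\bigcup_{i,\ S\in\mathbf Y,\ S'\in\mathbf Z}f(\mathbf V_i,\operatorname{var}S,\operatorname{var}S')^\flat .$$
The same formula holds for $g$. ∎

**Sufficiency in Theorems A and B.** The elements $\mathbf{All}$ and $\mathbf{Id}$ are comparable with every element of their lattice, so they are neutral.

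A 0-reduced element $\mathbf N$ is a directed union $\bigcup\mathbf N_i^\flat$ with the $\mathbf N_i$ 0-reduced varieties. For $\mathbb{PSV}$ we take the locally finite varieties defined by $x_1\cdots x_i\approx0$ and $w\approx0$ for $w\in J$. Apply (Q1) and Lemma 1 to the varieties $\mathbf M\vee\mathbf N_i$. This shows that the elements listed in Theorem A are lower-modular and modular, and that those listed in Theorem B(a) and B(b) are distributive and neutral, respectively.

Finally, an element $x$ that is distributive and modular is standard, because
$$(x\vee y)\wedge z=(x\vee y)\wedge(x\vee z)\wedge z=(x\vee(y\wedge z))\wedge z=(x\wedge z)\vee(y\wedge z).\qquad∎$$

## 3. A test with four words

The configuration of four words in the next lemma comes from the key lemma of [9]. There the test varieties are nilpotent. Here they are arbitrary, and the four words may depend on a member $R$ of $\mathbf V$.

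**Lemma 2.** *Let $\mathbf V\in\mathbb L$ be modular or lower-modular. Let $S,C$ be admissible semigroups with $S\in\mathbf V\vee\langle C\rangle$. Then there is $R\in\mathbf V$ with the following property: whenever words $u,v,s,t$ satisfy*
$$R\models u\approx v,\ s\approx t;\qquad C\models u\approx s,\ v\approx t;\qquad S\models u\approx v\approx t,\tag{2}$$
*we have $S\models s\approx t$. If $\mathbf V$ is lower-modular, the hypothesis $S\models v\approx t$ can be omitted.*

*Proof.* Suppose that $\mathbf V$ is lower-modular, and put $\mathbf Y=\mathbf V\vee\langle S\rangle$. Then
$$S\in\mathbf Y\wedge(\mathbf V\vee\langle C\rangle)=\mathbf V\vee(\mathbf Y\wedge\langle C\rangle).$$
So there are $R_1,R_2\in\mathbf V$ and $D\in\langle R_2\times S\rangle\cap\langle C\rangle$ with $S\in\langle R_1\times D\rangle$. Take $R=R_1\times R_2$. Under the hypotheses, $D\models s\approx u\approx v\approx t$ and $R_1\models s\approx t$. Hence $S\models s\approx t$.

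Suppose that $\mathbf V$ is modular, and put $\mathbf Z=\langle C\times S\rangle$. Then
$$S\in(\mathbf V\vee\langle C\rangle)\wedge\mathbf Z=(\mathbf V\wedge\mathbf Z)\vee\langle C\rangle.$$
Take $R\in\mathbf V\cap\mathbf Z$ with $S\in\langle R\times C\rangle$. Under (2), both $C$ and $S$ satisfy $v\approx t$, so $R$ does too. Thus $R\models u\approx v\approx t\approx s$. Since also $C\models u\approx s$, we get $S\models s\approx u\approx t$. ∎

Our test semigroups will be syntactic semigroups $\operatorname{Syn}K$ of languages $K\subseteq X^+$. A *context* is a triple $\theta=(\alpha,\sigma,\beta)$, where $\alpha,\beta\in X^*$ and $\sigma$ substitutes words of $X^+$ for letters. We call $\theta(w)=\alpha\sigma(w)\beta$ an *instance* of $w$. By the definition of the syntactic congruence,
$$\operatorname{Syn}K\models u\approx v\quad\text{if and only if}\quad\bigl(\theta(u)\in K\Leftrightarrow\theta(v)\in K\bigr)\text{ for every context }\theta.$$
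If $X$ is finite and $K$ is regular, then $\operatorname{Syn}K$ is finite.

For $K\subseteq L\subseteq X^+$, say that $\mathbf V$ *cuts $K$ out of $L$* if $K=L\cap\varphi^{-1}(\Delta)$ for some $R_0\in\mathbf V$, some homomorphism $\varphi:X^+\to R_0$ and some $\Delta\subseteq R_0$. In that case $R_0\times\operatorname{Syn}L$ recognizes $K$, so $\operatorname{Syn}K$ is a quotient of one of its subsemigroups. Provided that $\operatorname{Syn}L$ is admissible, it follows that
$$\operatorname{Syn}K\in\mathbf V\vee\langle\operatorname{Syn}L\rangle.\tag{3}$$

## 4. From one omitted semigroup to a law of the whole class

The following proposition is the main step. It does not assume that $\mathbf V$ satisfies any nontrivial identity.

**Proposition 3.** *Let $\mathbf V\in\mathbb L$ be modular or lower-modular. Suppose that an admissible semigroup $T\notin\mathbf V$ satisfies $A_0\approx B_0$, where $A_0,B_0\in\{x,y\}^+$ are distinct words. For sufficiently large $\ell$, put $A=x^\ell y^\ell A_0$ and $B=x^\ell y^\ell B_0$. Then in every member of $\mathbf V$,*
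$$A(a,b)\,e=B(a,b)\,e\tag{4}$$
*for all elements $a,b$ and all idempotents $e$.*

*Proof.* **An auxiliary identity.** The semigroup $T$ satisfies the nontrivial identity $A_0zB_0\approx B_0zA_0$. Apply the injective substitution $x\mapsto xy$, $y\mapsto xy^2$, $z\mapsto xy^3$. This gives a nontrivial identity in $x,y$ whose sides have equal length. Choose a position $i$ at which the sides differ, and append the $i$th letter of the right side to both sides. We obtain
$$T\models\xi_1\cdots\xi_n\approx\eta_1\cdots\eta_n,\tag{5}$$
where all $\xi_j,\eta_j\in\{x,y\}$, $i<n$, $\xi_i\ne\xi_n$ and $\eta_i=\eta_n$. Fix any $\ell>\max\{n+1,|A_0|,|B_0|\}$.

**The test semigroups.** Let $\Gamma$ be an alphabet in bijection with $T$, and let $h:\Gamma^+\to T$ be the evaluation homomorphism. Put $X=\Gamma\cup\{x,y,c\}$, where $x,y,c\notin\Gamma$. We call these three letters *markers*. Define
$$Q=\{cw_1cw_2\cdots cw_ncw_{n+1} : w_1,\dots,w_{n+1}\in\Gamma^+,\ h(w_i)\ne h(w_n)\},$$
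$$L=AQ\cup BQ,\qquad K=BQ,\qquad C=\operatorname{Syn}L,\qquad S=\operatorname{Syn}K.$$
If $T$ is finite, these languages are regular. So $C$ and $S$ are admissible.

Suppose that (4) fails for some $a,b,e$ in a member of $\mathbf V$. Map $x$ to $a$, $y$ to $b$ and all other letters to $e$. This sends all of $AQ$ to $A(a,b)e$ and all of $BQ$ to $B(a,b)e$. Hence $\mathbf V$ cuts $K$ out of $L$. By (3), Lemma 2 applies and provides $R\in\mathbf V$.

**The four words.** Since $T\notin\langle R\rangle$, some identity of $R$ fails in $T$. Replace each variable by the letter of $\Gamma$ that names its value under a falsifying assignment. We get $p,q\in\Gamma^+$ with
$$R\models p\approx q,\qquad h(p)\ne h(q).$$
Let $p_j$ and $q_j$ be the images of $\xi_j$ and $\eta_j$ under $x\mapsto p$, $y\mapsto q$. Then $\{p_i,p_n\}=\{p,q\}$ and $q_i=q_n$.

The number of occurrences of markers in a word of $L$ is bounded. Choose $r$ larger than this bound, and put
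$$F=cp_1\cdots cp_n\,c(pq)^r,\qquad F'=cq_1\cdots cq_n\,c(pq)^r,$$
$$u=AF,\qquad v=AF',\qquad s=BF,\qquad t=BF'.$$
These four words contain the same letters.

We have $R\models F\approx F'$, so $R\models u\approx v$ and $R\models s\approx t$. Substituting $cp,cq$ for $x,y$ in (5) shows that $T\models F\approx F'$. Also $T\models A\approx B$. Therefore
$$T\models u\approx v\approx s\approx t.\tag{6}$$
Since $s\in K$ and $t\notin K$, the identity $s\approx t$ fails in $S$. We obtain a contradiction with Lemma 2 once we verify the conditions on $C$ and $S$ in (2).

Fix a context $\theta=(\alpha,\sigma,\beta)$, with $\sigma$ defined on the letters of $u$.

*Case 1: all images under $\sigma$ lie in $\Gamma^+$.* By (6), the words $\sigma(u),\sigma(v),\sigma(s),\sigma(t)$ have the same value under $h$. Replacing a factor from $\Gamma^+$ by another with the same $h$-value does not affect membership in $AQ$ or in $BQ$. So each of $K$ and $L$ contains either all four instances or none of them.

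*Case 2: some image under $\sigma$ contains a marker.* Suppose that
$$\alpha\,\sigma(DH)\,\beta\in D'Q,\qquad\text{where } D,D'\in\{A,B\},\ H\in\{F,F'\}.$$
We determine the form of $\theta$.

Each letter of $pq$ occurs at least $r$ times in $H$, so its image lies in $\Gamma^+$. Each of $x,y$ occurs more than $n+1$ times in $D$, so its image contains no $c$. In a word of $L$, neither $x$ nor $y$ occurs to the right of a letter of $\Gamma$. Looking at the second $c$ of $H$, we conclude that $\sigma(c)$ contains neither $x$ nor $y$.

If $\sigma(c)$ contained no $c$, then $\sigma(DH)$ would contain $x$ or $y$, contain no $c$, and end with a letter of $\Gamma$. No word of $L$ has such a factor. So $\sigma(c)$ contains $c$.

The word $H$ has exactly $n+1$ occurrences of $c$, as does every word of $L$. Hence $\sigma(c)$ contains exactly one $c$, and $\alpha,\beta$ contain none. No letter of $\Gamma$ precedes the first $c$ in a word of $L$, so $\sigma(c)=cd$ with $d\in\Gamma^*$. Cutting at the first $c$ gives
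$$\alpha\sigma(D)=D',\qquad\sigma(H)\beta\in Q.$$
The $i$th and $n$th $\Gamma$-blocks of $\sigma(F')\beta$ are the equal words $d\sigma(q_i)$ and $d\sigma(q_n)$. Thus $H=F$.

If $\sigma(x)$ or $\sigma(y)$ had length at least 2, then $|\sigma(D)|\ge3\ell>|D'|$. So both are letters, and $|\alpha|=|D'|-|D|<\ell$. The positions $|\alpha|+1,\dots,|\alpha|+\ell$ of $D'$ all carry the letter $\sigma(x)$. Since $D'$ begins with $x^\ell y^\ell$, the word $\alpha$ must be empty. It follows that $\sigma(x)=x$, $\sigma(y)=y$ and $D=D'$.

In Case 2 we therefore have $\theta(v),\theta(t)\notin L$ and $\theta(u)\notin K$. Moreover, each of the statements $\theta(u)\in L$ and $\theta(s)\in L$ is equivalent to the same condition: $\alpha$ is empty, $\sigma$ fixes $x$ and $y$, and $\sigma(F)\beta\in Q$.

The two cases give $C\models u\approx s$, $C\models v\approx t$ and $S\models u\approx v\approx t$, as required. ∎

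**Corollary 4.** *Let $\mathbf V$ be ordinary, and modular or lower-modular. There are positive integers $\ell,m,k$ such that in every member of $\mathbf V$,*
$$a^\ell b^me=a^\ell b^{m+k}e\tag{7}$$
*for all $a,b$ and all idempotents $e$. Moreover, each $R\in\mathbf V$ satisfies $z^r\approx z^{2r}$ for some $r$, which can be taken arbitrarily large.*

*Proof.* Some admissible semigroup outside $\mathbf V$ satisfies a nontrivial identity. After the injective substitution $x_j\mapsto xy^j$, we may assume that this identity involves only $x$ and $y$. Proposition 3 gives a law (4) with $A\ne B$.

This law fails in the finite semigroup $\operatorname{Syn}(Az^+)$, because the class of $z$ is idempotent, $Az\in Az^+$ and $Bz\notin Az^+$. So $\mathbf V$ omits a finite semigroup. That semigroup satisfies some identity $y^j\approx y^{j+k}$ with $k\ge1$. A second application of Proposition 3 gives (7), with $m=\ell+j$.

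The commutative monoid $\{1,b,\dots,b^m,0\}$ with $b^{m+1}=0$ violates (7). So for $R\in\mathbf V$, the variety $\operatorname{var}R$ does not contain all commutative semigroups. Thus $R$ satisfies an identity in which some letter occurs a different number of times on the two sides. Substituting suitable powers of $z$ gives $z^{j_1}\approx z^{j_2}$ with $j_1<j_2$. Any multiple $r\ge j_1$ of $j_2-j_1$ then works. ∎

## 5. Idempotents

The next proposition contains Theorem C(a).

**Proposition 5.** *If $\mathbf V$ is ordinary, and modular or lower-modular, then all its members satisfy (1).*

*Proof.* Take $\ell,m,k$ from Corollary 4, and consider the words
$$U=y^2c\,x^\ell y^m,\qquad W=x\,c^2y^\ell x^m,$$
which have equal length. We claim that $Ue=We$ in every member of $\mathbf V$, for all values of $x,y,c$ and every idempotent $e$.

Suppose not. Over the alphabet $\{x,y,c,z\}$, put $L=Uz^+\cup Wz^+$ and $K=Wz^+$. A falsifying assignment, extended by $z\mapsto e$, shows that $\mathbf V$ cuts $K$ out of $L$. Let $R$ be given by Lemma 2 for $S=\operatorname{Syn}K$ and $C=\operatorname{Syn}L$. Choose $r>|U|$ with $R\models z^r\approx z^{2r}$, and put
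$$u=Uz^r,\qquad v=Uy^kz^r,\qquad s=Wz^r,\qquad t=Wx^kz^r.$$
By (7), $R\models u\approx v$ and $R\models s\approx t$. Also $s\in K$ and $t\notin K$.

Fix a context $\theta=(\alpha,\sigma,\beta)$. If $\sigma$ maps all four letters into $z^+$, then each of $K,L$ contains either all four instances or none of them. Assume otherwise, and suppose that
$$\alpha\,\sigma(Dz^r)\,\beta\in D'z^+,\qquad\text{where } D\in\{U,Uy^k,W,Wx^k\},\ D'\in\{U,W\}.$$
Since $r>|D'|$, we have $\sigma(z)\in z^+$. Hence $\sigma(D)\notin z^+$.

The word $D$ begins and ends with the same letter, say $\lambda$. If $\sigma(D)$ contained $z$, it would end with $z$, and so would $\sigma(\lambda)$. Everything after the initial $\sigma(\lambda)$, including the final $\sigma(\lambda)$, would then lie in $z^+$. This would give $\sigma(D)\in z^+$. Hence $\sigma(D)$ contains no $z$, and $\alpha\sigma(D)=D'$.

Comparing lengths, $\alpha$ is empty, $D\in\{U,W\}$, and $\sigma$ maps $x,y,c$ to letters. It permutes these three letters, since all of them occur in $D'$. The first two letters of $U$ coincide and those of $W$ do not. So $D=D'$, and $\sigma$ fixes $x,y,c$.

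Consequently $\theta(v),\theta(t)\notin L$ and $\theta(u)\notin K$, while $\theta(u)\in L$ if and only if $\theta(s)\in L$. Thus (2) holds, although $S\not\models s\approx t$. This contradicts Lemma 2 and proves the claim.

In the claim, the values $x=y=e$, $c=eae$ give $eae=(eae)^2$. The values $x=c=e$, $y=f$ give $(fe)^2=efe$. By duality, $(ef)^2=efe$. ∎

The next step needs lower-modularity. By Theorem C(b), it is false for modular elements.

**Proposition 6.** *An ordinary lower-modular element $\mathbf V$ does not contain $P$.*

*Proof.* Suppose that $P\in\mathbf V$. Over $X=\{x,y,z\}$, put
$$L=X^*zx,\qquad K=\{y,z\}^*zx.$$
Under the homomorphism $X^+\to P$ given by $x\mapsto b$ and $y,z\mapsto e$, the preimage of $b$ is $\{y,z\}^*x$. So $\mathbf V$ cuts $K$ out of $L$.

Let $R$ be given by Lemma 2 for $S=\operatorname{Syn}K$ and $C=\operatorname{Syn}L$. Choose $r\ge2$ with $R\models z^r\approx z^{2r}$, and put
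$$s=y^rz^ry^rz^rx,\qquad t=y^rz^ry^rx,\qquad u=xs,\qquad v=xt.$$
By (1), $R\models s\approx t$, and hence $R\models u\approx v$. Membership in $L$ depends only on the last two letters, so $C\models u\approx s$ and $C\models v\approx t$.

We check that $S\models u\approx v$. Every letter occurs at least twice in each of $u,v$. So if some image under a substitution $\sigma$ contains $x$, neither $\sigma(u)$ nor $\sigma(v)$ is a factor of a word of $K$. Otherwise, $\sigma(u)$ and $\sigma(v)$ are words over $\{y,z\}$ with the same last letter. Such words are syntactically equivalent for $K$.

The lower-modular version of Lemma 2 now gives $S\models s\approx t$. But $s\in K$ and $t\notin K$, a contradiction. ∎

## 6. Necessity in Theorem A

Let $\mathbf V$ be ordinary and lower-modular. Let $\mathbf M$ be the class of semilattices in $\mathbf V$. Every nontrivial semilattice generates the variety of all semilattices, so $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$. Let $\mathbf N\in\mathbb L$ consist of the members of $\mathbf V$ that satisfy $z^r\approx0$ for some $r$.

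**Lemma 7.** $\mathbf V=\mathbf M\vee\mathbf N$.

*Proof.* Let $R\in\mathbf V$, let $E$ be its set of idempotents, and take $e\in E$ and $a\in R$. Put $b=ea$ and $g=be=eae$. By (1), $g$ is idempotent. We have
$$eb=b,\qquad eg=ge=g,\qquad b^2=beb=gb,\qquad bg=b^2e=gbe=g.$$
So $\{e,b,g,gb\}$ is a subsemigroup, and $I=\{g,gb\}$ is an ideal of it consisting of idempotents.

Suppose that $b\notin I$. Then $e\notin I$, since $eb=b$, and $e\ne b$, since $be\in I$. The Rees quotient by $I$ is then isomorphic to $P$, contrary to Proposition 6. Hence $b\in I$, so $b$ is idempotent. By (1),
$$ea=b=(eb)^2=ebe=eae.$$
By duality, $ae=eae$. Thus idempotents are central in $R$, and $E$ is both an ideal and a semilattice.

Choose $r$ with $R\models z^r\approx z^{2r}$. For $e\in E$ and $a\in R$ we have $ea^r=(ea)^r=ea$. Hence, for all $a,a'\in R$,
$$e(aa')^r=eaa'=e\,a^r(a')^r.$$
Taking first $e=(aa')^r$ and then $e=a^r(a')^r$ shows that these two idempotents are equal. So $a\mapsto a^r$ is a homomorphism $R\to E$ fixing $E$ pointwise. Together with the Rees quotient map, it embeds $R$ in $E\times R/E$. Here $E\in\mathbf M$ and $R/E\in\mathbf N$. ∎

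For $R\in\mathbf N$, let $\operatorname{ZR}(R)$ be the variety defined by all identities $w\approx0$ that hold in $R$. We recover it by taking a join with a group variety. The same device is used for commutative varieties in [9].

**Lemma 8.** *If $R\in\mathbf N$, then $\operatorname{ZR}(R)^\flat\subseteq\mathbf N$.*

*Proof.* Call a word $w$ *nonzero* if $R\not\models w\approx0$. We first find an admissible group $G$ of finite exponent that violates every nontrivial identity between two nonzero words.

For $\mathbb{PSV}$, the finite nilsemigroup $R$ is nilpotent. So up to renaming letters there are only finitely many such identities. A finite $G$ exists because free groups are residually finite.

For $\mathbb{GEN}$, choose $r\ge2$ with $R\models z^r\approx0$. Let $p,q$ be distinct nonzero words. Neither contains an $r$th power. The reduced form of $pq^{-1}$ is a nonempty word $p_0q_0^{-1}$, where $p_0,q_0$ are prefixes of $p,q$. In it no negative letter precedes a positive letter. So a factor $w^r$ would lie inside $p_0$ or inside $q_0^{-1}$, which is impossible. By (Q2), we may take for $G$ a free Burnside group of countable rank and suitable exponent.

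Now let $T\in\operatorname{ZR}(R)^\flat$. If $R\times G$ satisfies a nontrivial identity, then one of its sides is zero in $R$. Hence both sides are, and the identity holds in $T$. Thus $T\in\mathbf V\vee\langle G\rangle$.

Put $\mathbf Y=\mathbf V\vee\langle T\rangle$. By Lemma 7, each member of $\mathbf Y$ satisfies $z^j\approx z^{j+1}$ for some $j$. Each member of $\langle G\rangle$ is a group. So $\mathbf Y\wedge\langle G\rangle=\mathbf T$, and lower-modularity gives
$$T\in\mathbf Y\wedge(\mathbf V\vee\langle G\rangle)=\mathbf V\vee(\mathbf Y\wedge\langle G\rangle)=\mathbf V.$$
Since $T$ satisfies some identity $z^r\approx0$, it belongs to $\mathbf N$. ∎

The varieties $\operatorname{ZR}(R)$, $R\in\mathbf N$, form a directed family, because $\operatorname{ZR}(R\times R')$ contains $\operatorname{ZR}(R)$ and $\operatorname{ZR}(R')$. By Lemma 8,
$$\mathbf N=\bigcup_{R\in\mathbf N}\operatorname{ZR}(R)^\flat.$$
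For $\mathbb{GEN}$, this says that $\mathbf N$ is 0-reduced.

For $\mathbb{PSV}$, let $J$ be the set of all words $w$ with $\mathbf N\models w\approx0$. Let $T$ be a finite semigroup that satisfies these identities and $x_1\cdots x_n\approx0$ for some $n$. Up to renaming, only finitely many words outside $J$ have length less than $n$. Taking a finite product, we find $R\in\mathbf N$ in which all of them are nonzero. Then $T\in\operatorname{ZR}(R)^\flat\subseteq\mathbf N$. So $\mathbf N$ is 0-reduced in this case too.

This completes the proof of Theorem A. ∎

**The theorem of [12] as a special case.** Let $\mathbf V$ be a proper variety that is lower-modular in $\mathbb{SEM}$. By Lemma 1 it is lower-modular in $\mathbb{GEN}$. It differs from $\mathbf{Id}$, because no proper variety contains all finite semigroups. By Theorem A, it is a directed union of varieties $\mathbf M\vee\mathbf N_i$ with $\mathbf N_i$ 0-reduced. One of these contains the free object of $\mathbf V$ of countable rank, and therefore equals $\mathbf V$.

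## 7. Necessity in Theorem B

Let $\mathbf V$ be ordinary and distributive. By Theorem A, $\mathbf V=\mathbf M\vee\mathbf N$ with $\mathbf N$ 0-reduced. In this section, $u,v,w$ denote words over $\{x,y\}$ that contain both letters. Let $J$ be the set of such words $w$ with $\mathbf N\models w\approx0$.

Suppose that $w\notin J$. Then $w\approx0$ fails in one of the 0-reduced varieties $\mathbf N_i$ of Section 2. The free object of $\mathbf N_i$ on $\{x,y\}$ belongs to $\mathbf V$. It is a Rees quotient of $\{x,y\}^+$, so it recognizes $\{w\}$.

Consequently, if $K$ is a regular language with $w\notin K$, then $\mathbf V$ cuts $K$ out of $K\cup\{w\}$. For $S=\operatorname{Syn}K$ and $C=\operatorname{Syn}(K\cup\{w\})$, distributivity gives
$$S\in(\mathbf V\vee\langle C\rangle)\wedge(\mathbf V\vee\langle S\rangle)=\mathbf V\vee(\langle C\rangle\wedge\langle S\rangle).$$
Hence there is $R\in\mathbf V$ such that, for all $u,v$,
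$$C\models u\approx w,\quad S\models w\approx v,\quad R\models u\approx v\quad\Longrightarrow\quad S\models u\approx v.\tag{8}$$

**Step 1: the word $w=xy^2xy^2x$ belongs to $J$.** Suppose not, and take $K=xyxy^+x$, with $S,C,R$ as in (8). Put $u=xyxy^rx$ and $v=wu$. Since $R\in\mathbf M\vee\mathbf N$, we can choose $r\ge3$ so that $R\models u\approx v$.

Consider a context $\theta=(\alpha,\sigma,\beta)$. If $\sigma(x),\sigma(y)\in y^+$, then $\sigma(u),\sigma(v),\sigma(w)$ are powers of $y$ with exponent at least 3. All such powers are syntactically equivalent, both for $K$ and for $K\cup\{w\}$.

Assume that some image contains $x$. Every word of $K\cup\{w\}$ begins and ends with $x$ and has exactly three occurrences of $x$. Each letter occurs at least four times in $v$, so $\theta(v)\notin K\cup\{w\}$. In each of $u,w$, the letter $x$ occurs three times and $y$ at least four times. So $\theta(u)$ or $\theta(w)$ can lie in $K\cup\{w\}$ only if $\alpha,\beta$ are empty, $\sigma(x)=x$ and $\sigma(y)=y^d$ for some $d$. In that case $\theta(w)\notin K$, and each of $\theta(u),\theta(w)$ lies in $K\cup\{w\}$ exactly when $d=1$.

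Thus $C\models u\approx w$ and $S\models w\approx v$. But $u\in K$ and $v\notin K$, contrary to (8).

**Step 2: if $u\in J$ and neither of $u,w$ is an instance of the other, then $w\in J$.** (Such incomparable words are a standard tool for varieties; compare [10, 14].) Suppose that $w\notin J$, and take $K=\{u\}$ and $v=wu$.

Each of $\theta(u),\theta(w)$ lies in $\{u,w\}$ exactly when $\alpha,\beta$ are empty and $\sigma$ is the identity. So $C\models u\approx w$. No instance of $w$ or $v$ equals $u$, so $S\models w\approx v$. Also $\mathbf V\models u\approx v$, since both words are zero in $\mathbf N$ and contain the same letters. As $u\in K$ and $v\notin K$, this contradicts (8).

**Step 3: descent.** If two words have equal length and one is an instance of the other, then they differ by a renaming of letters. So by Step 2, if $J$ contains one word of length $n$, it contains every word of length $n$ in which both letters occur.

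Suppose that this happens for some $n\ge4$. Let $u=xyxy\cdots$ have length $n$, and let $w=x^{n-2}y$. An instance of $w$ either contains the square of a letter or has length at least $2n-3>n$. So $u$ is not an instance of $w$. The shorter word $w$ is not an instance of $u$. By Step 2, $J$ contains the word $w$ of length $n-1$.

Starting from Step 1, we descend to length 3. Hence $x^2y,xyx,xy^2\in J$, which proves (a).

**Neutral elements.** Suppose that $\mathbf V$ is neutral and $xy\notin J$. Then $\mathbf V$ contains the noncommutative semigroup $S=\operatorname{Syn}\{xy\}$, which satisfies $xyz\approx0$. Let $G$ be a finite nonabelian group, and let $D=\{a,a^2,0\}$ with $a^3=0$.

Up to renaming, the only nontrivial identity of $D$ with a side of length at most 2 is $xy\approx yx$. This identity fails in $G$. Hence $S\in\langle G\times D\rangle$, and neutrality gives
$$S\in(\mathbf V\wedge\langle G\rangle)\vee(\mathbf V\wedge\langle D\rangle).$$
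The first meet is trivial and the second is commutative, a contradiction.

So $\mathbf N\models xy\approx0$. Thus $\mathbf N$ is either trivial or the class of all admissible semigroups with zero multiplication. This proves (b). ∎

## 8. Proof of Theorem C(b)

We work in $\mathbb{PSV}$ and put $\mathbf V=\mathbf{Nil}\vee\langle P\rangle$. This pseudovariety contains $\mathbf{SL}$. It is proper because it contains no nontrivial group. It is not contained in $\mathbf{SL}\vee\mathbf{Nil}$ because $P$ has a noncentral idempotent.

Let $\mathbf Y\subseteq\mathbf Z$ and $S\in(\mathbf V\vee\mathbf Y)\wedge\mathbf Z$. We must show that $S\in(\mathbf V\wedge\mathbf Z)\vee\mathbf Y$.

If $P\in\mathbf Z$, then $\langle P\rangle\vee\mathbf Y\subseteq\mathbf Z$. By Theorem A, $\mathbf{Nil}$ is modular, so
$$S\in(\mathbf{Nil}\wedge\mathbf Z)\vee\langle P\rangle\vee\mathbf Y\subseteq(\mathbf V\wedge\mathbf Z)\vee\mathbf Y.$$

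Now suppose that $P\notin\mathbf Z$. Since $\mathbf{SL}\vee\mathbf{Nil}$ is modular and contained in $\mathbf V$, it suffices to prove that $S\in\mathbf{SL}\vee\mathbf{Nil}\vee\mathbf Y$. Choose $R\in\mathbf{Nil}$ and $C\in\mathbf Y$ with $S\in\langle R\times P\times C\rangle$. Put $D=S\times C\in\mathbf Z$.

As $P\notin\langle D\rangle$, the semigroup $D$ satisfies a two-letter identity whose sides take different values at the generators $e,b$ of $P$. Using only $e^2=e$ and $eb=b$, each side reduces to $e$, $b^j$ or $b^je$ for some $j\ge1$. The two reduced forms differ. At least one is nonzero in $P$, and so equals $e$ or $b$. If one of them is $e$, multiply both on the right by $b$. We conclude that one fixed equation
$$b=b^j\quad(j\ge2)\qquad\text{or}\qquad b=b^je\quad(j\ge1)\tag{9}$$
holds for all $e,b\in D$ with $e^2=e$ and $eb=b$.

Fix an alphabet $X$ with $|X|=|S|$, and let $\Phi$ be the free object of $\operatorname{var}D$ on $X$. It is finite. Choose $n>|\Phi|+1$ with $R\models x_1\cdots x_n\approx0$, and choose $r$ with $D\models z^r\approx z^{2r}$.

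Let $w\in X^+$ have length at least $n$. Two of its nonempty proper prefixes are equal in $\Phi$. So $w=w_1w_2w_3$ with nonempty factors and $D\models w\approx w_1w_2^rw_3$. Apply (9) with $e=w_2^r$ and $b=w_2^rw_3$. We obtain a word $w'$ such that:

- $D\models w\approx w'$;
- $w'$ has length at least $n$ and contains the same letters as $w$;
- the last letter of $w'$ occurs in $w'$ at least twice.

In $P$, the word $w'$ takes the value $e$ if all its letters are assigned $e$, and the value $0$ otherwise.

Let $R'$ be the Rees quotient of $X^+$ by the ideal of words of length at least $n$, and let $E$ be the two-element semilattice. Consider a nontrivial identity $p\approx q$ over $X$ that holds in $E\times R'\times C$. Then $p,q$ contain the same letters and both have length at least $n$. The identity $p'\approx q'$ holds in $R$, in $P$ and in $C$, and therefore in $S$. Hence $S\models p\approx p'\approx q'\approx q$.

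Since $S$ is generated by $|X|$ elements, it follows that
$$S\in\langle E\times R'\times C\rangle\subseteq\mathbf{SL}\vee\mathbf{Nil}\vee\mathbf Y.\qquad∎$$
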